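\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[noadjust]{cite}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\parenv{\lparen}{\rparen}
\DeclarePairedDelimiter\spn{\langle}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
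\newcommand{\oa}{\overline{a}}
\newcommand{\og}{\overline{g}}
\newcommand{\oh}{\overline{h}}
\newcommand{\oy}{\overline{y}}
\newcommand{\ozero}{\overline{0}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{\textbf{The Generalized Covering Radii of \\ Almost All Linear Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $t$-th generalized covering radius of a linear code is the number of stored items a database must read in order to answer a batch of $t$ linear queries. When $t$ and the field size $q$ are fixed, the least dimension of a length-$n$ code with a given normalized radius is known to exceed the ball-covering bound by $O(\log n)$. We prove that an excess of $\log_{q^t}n+O(\min\{t,1+\sqrt{\sigma\ln(1+\sigma)}\})$, where $\sigma=n/(t\ln q)$, suffices for almost all linear codes. Here $q$ and $t$ are arbitrary, and the implied constant depends on neither. We also prove that almost all codes need an excess of $\log_{q^t}n-O(1)$. This determines each fixed generalized covering radius of a random linear code up to an additive constant, and gives the asymptotics of its covering-radius hierarchy whenever $t\log q=o(n)$.
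\end{abstract}

\begin{IEEEkeywords}
Linear codes, generalized covering radius, random codes, ball-covering bound, Poisson approximation
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{S}{ervers} that answer linear queries, as in partial-sum computation or private information retrieval, can read less by storing more~\cite{HoBruAgr98,ZhaYaaEtzSch19}. A server in charge of $m$ items keeps $n\geq m$ linear combinations of them, whose coefficient vectors are the columns of a matrix $H\in\F_q^{m\times n}$. To answer $t$ queries at once, it reads a set of combinations whose span contains all $t$ queries. Elimelech, Firer, and Schwartz~\cite{EFS21} named the worst-case number of reads the \emph{$t$-th generalized covering radius}, $R_t(C)$, of the code $C$ with parity-check matrix $H$. The dimension of $C$ is the storage overhead, so one would like to know the least dimension $k_t(n,r,q)$ of a length-$n$ linear code over $\F_q$ with $R_t(C)\leq r$.

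Write $Q=q^t$, and let $V$ be the size of a Hamming ball of radius $r$ and length $n$ over an alphabet of size $Q$. Counting gives the ball-covering bound, $k_t(n,r,q)\geq n-\log_Q V$. For $t=1$, Cohen and Frankl~\cite{CF85} came within $2\log_2n-\log_qn+O(1)$ of this bound, and Blinovskii~\cite{Bli87} showed that almost all linear codes attain the corresponding rate (see~\cite{CHLL97,DLMNRR26} for the history and for recent refinements). The main theorem of~\cite{EFS21} bounds the optimal rate from above for $q=t=2$, but leaves a gap to the ball-covering bound. Elimelech and Schwartz~\cite{ES24} closed the gap for $t=2$ using non-linear codes. Recently, Li, Shangguan, and Wei~\cite{LSW26} determined the optimal rate for all fixed $q$ and $t$, with and without linearity. Their linear codes exceed the ball-covering bound by $O(\log n)$, with an unspecified constant depending on $q$ and $t$.

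Two questions remain. The first is the size of the logarithmic term, which decides how many times, on average, each point is covered. The second is what happens when the batch size or the field grows with the database. The proof in~\cite{LSW26} uses $t\times n$ matrices in which all $q^t-1$ non-zero columns occur equally often, so it cannot reach beyond $t=\log_q n$.

We address both questions, for radii with $r/n$ bounded away from $0$ and from $1-1/Q$. Our contributions are as follows:
\begin{enumerate}
\item
We prove that for all $q$ and $t$, with $\sigma=n/\ln Q$,
\[ k_t(n,r,q)\leq n-\log_QV+\log_Qn+O\parenv*{\min\left\{t,\,1+\sqrt{\sigma\ln(1+\sigma)}\right\}},\]
where the constant is independent of $q$ and $t$, and that almost all codes attain this bound. For fixed $q$ and $t$, the covering density $VQ^{k-n}$ is thus reduced from the $n^{O(1)}$ of~\cite{LSW26} to $O(n)$. For fixed $q\geq3$, this improves on~\cite{CF85} in our range of radii even when $t=1$.
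\item
We prove that almost all codes fail once the dimension is below $n-\log_QV+\log_Qn-O(1)$. For fixed $q$ and $t$, this determines $R_t$ of a random linear code up to an additive constant.
\item
We determine the rest of the hierarchy asymptotically. If $q^t\to\infty$ and $t\log q=o(n)$, then a random $[n,k]$ code of rate $\kappa$ has $n-k-R_t\sim nH_2(\kappa)/(t\log_2q)$, where $H_2$ is the binary entropy function. No code does asymptotically better.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:uncovered} we estimate the fraction of syndromes that a random code leaves uncovered. Section~\ref{sec:bounds} derives the bounds and ends with the main result, Theorem~\ref{th:main}. Section~\ref{sec:hier} translates it into formulas for the radii, and Section~\ref{sec:conc} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

As in~\cite{EFS21}, overlined letters are vectors, and bold or upper-case letters are matrices. We write $[n]\eqdef\{1,\dots,n\}$, and $\spn{H_I}$ for the span of the columns of $H$ indexed by $I$. The weight $\wt(\bv)$ of a matrix, or of a row vector, is its number of non-zero columns. For a prime power $q$ and $t,n\in\N$ we set
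\[ Q\eqdef q^t,\qquad \Lambda\eqdef\ln Q,\qquad \sigma\eqdef \frac{n}{\Lambda}.\]
Note that $\Lambda\geq\ln2$ and $t\leq2\Lambda$. The space $\F_q^t$ has at most $Q^{t-j}$ subspaces of dimension $t-j$, and equally many of dimension $j$. The ball of radius $r$ and its size are
\[ B_{r,n}\eqdef\left\{\bv\in\F_q^{t\times n} : \wt(\bv)\leq r\right\},\qquad V_{r,n}\eqdef\abs{B_{r,n}}=\sum_{i=0}^r\binom{n}{i}(Q-1)^i,\]
abbreviated to $B$ and $V$. Since $B$ is a union of $\binom nr$ subspaces of size $Q^r$,
\begin{equation}
\label{eq:crude}
r\leq\log_QV\leq r+\log_Q\binom nr\leq r+\sigma.
\end{equation}

\begin{definition}
A matrix $H\in\F_q^{m\times n}$ \emph{$r$-covers} a syndrome $\bs\in\F_q^{t\times m}$ if $\bs=\bv H^\top$ for some $\bv\in B_{r,n}$, that is, if all rows of $\bs$ lie in $\spn{H_I}$ for some $I$ with $\abs I\leq r$. Let $u_r(H)$ be the fraction of syndromes that are not $r$-covered. If $H$ is a full-rank parity-check matrix of $C$, then $R_t(C)$ is the least $r$ with $u_r(H)=0$.
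\end{definition}

This is the radius defined in~\cite{EFS21}. Every $[n,k]$ code has $R_t(C)\leq n-k$, and $R_t(C)\leq r$ implies the ball-covering bound $Q^{n-k}\leq V_{r,n}$.

We fix $\varepsilon>0$ throughout, put $\rho\eqdef r/n$, and assume that $(n,r)$ is \emph{$\varepsilon$-admissible}, meaning
\[ \varepsilon\leq\rho\leq1-\frac1Q-\varepsilon.\]
\emph{In Sections~\ref{sec:prelim}--\ref{sec:bounds}, all constants, including those implied by $O$, $\Omega$, and $\Theta$, depend only on $\varepsilon$, and $n$ is assumed larger than such a constant.} Let $H_Q(x)\eqdef x\log_Q(Q-1)-x\log_Qx-(1-x)\log_Q(1-x)$ and
\[ \lambda\eqdef\frac{(Q-1)(1-\rho)}{\rho}\geq1+\varepsilon.\]

\begin{lemma}
\label{lem:ball}
We have $V_{r-i,n}\leq\lambda^{-i}V$ for $0\leq i\leq r$, and
\begin{equation}
\label{eq:volume}
V=\Theta\parenv*{\binom nr(Q-1)^r}=\Theta\parenv*{\frac{Q^{nH_Q(\rho)}}{\sqrt n}}.
\end{equation}
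If $0\leq a,b\leq\varepsilon n/2$, then $(n-a,r-b)$ is $\frac\varepsilon2$-admissible and $\binom{n-a}{r-b}\geq e^{-O(a+b)}\binom nr$.
\end{lemma}
\begin{IEEEproof}
Each term of the sum defining $V$ is at least $\lambda$ times the preceding one. This gives the first claim and the first equality in~\eqref{eq:volume}. The second equality is Stirling's formula. Finally, $\rho-\frac\varepsilon2\leq\frac{r-b}{n-a}\leq\rho+\frac\varepsilon2$, and in this range, lowering either argument of the binomial coefficient by one multiplies it by at least $\varepsilon/2$.
\end{IEEEproof}

A \emph{random $[n,k]$ code} is a uniformly chosen $k$-dimensional subspace of $\F_q^n$. We shall work instead with a uniformly random $H\in\F_q^{m\times n}$, $m=n-k$. It has full rank with probability at least $\prod_{i\geq1}(1-2^{-i})>\frac14$, and given this event its kernel is a random $[n,k]$ code. Passing from matrices to codes therefore multiplies failure probabilities by at most $4$.

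We use two more standard facts. First, $a$ independent uniform vectors in $\F_q^b$ are linearly dependent with probability at most $q^{a-b}$. Second, by Hoeffding's inequality, a sum of $n$ independent indicators deviates from its mean by at least $\delta n$ in a given direction with probability at most $e^{-2\delta^2n}$.

\section{The Fraction of Uncovered Syndromes}
\label{sec:uncovered}

In this section $H\in\F_q^{m\times n}$ is uniformly random, and
\[ \mu\eqdef VQ^{-m}\]
is the average number of times a syndrome is covered. If the events $\bv H^\top=\bs$ were independent, a syndrome would be missed with probability about $e^{-\mu}$. The second-moment method of~\cite{EFS21,LSW26} cannot give a bound below the order of $1/\mu$. We show that $e^{-\mu}$ is the true answer for $\mu$ up to a constant multiple of $n/\Lambda^3$. We first discard a small part of the ball, so that the remaining matrices rarely satisfy linear relations. We then apply inclusion--exclusion to linearly independent families only.

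\subsection{Typical Matrices}

Restricting the ball to typical matrices, and bounding their overlaps by comparing entropies, is an idea of Li, Shangguan, and Wei~\cite{LSW26}. We need a version that keeps almost the whole ball, saves an exponential factor, and is uniform in $q$ and $t$.

Define $\theta$ by $\rho=(1-\theta)(1-1/Q)$, so that $\varepsilon\leq\theta\leq1-\varepsilon$. Let $\nu_j$ be the distribution of a vector in $\F_q^j$ that is set to $\ozero$ with probability $\theta$ and is otherwise drawn uniformly from $\F_q^j$. Let $h_j$ be its entropy in nats, and let $\nu_j^n$ be the distribution of a $j\times n$ matrix with independent $\nu_j$-distributed columns. Multiplication by any $A\in\F_q^{j\times t}$ of rank $j$ takes $\nu_t^n$ to $\nu_j^n$. With
\[ \rho_j\eqdef(1-\theta)(1-q^{-j}),\qquad \lambda_j\eqdef1+\frac{\theta q^j}{1-\theta}\leq\frac{q^j}{\varepsilon},\]
we have, for all $\bw\in\F_q^{j\times n}$,
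\begin{equation}
\label{eq:mass}
\nu_j^n(\bw)=e^{-nh_j}\lambda_j^{\rho_jn-\wt(\bw)}.
\end{equation}
Here $\rho_t=\rho$, $\lambda_t=\lambda$, and $h_t=\Lambda H_Q(\rho)$. Thus, by~\eqref{eq:volume},
\begin{equation}
\label{eq:dominate}
\nu_t^n(\bv)\geq e^{-nh_t}\geq\frac1{nV}\qquad\text{for all }\bv\in B.
\end{equation}
The next lemma strengthens the inequality $h_j\geq\frac jth_t$ of~\cite{LSW26}.

\begin{lemma}
\label{lem:gap}
Let $g\eqdef\varepsilon^4/8$. For $1\leq j<t$,
\[ h_j\geq\frac jt\,h_t+\frac{t-j}{t}\,g.\]
\end{lemma}
\begin{IEEEproof}
Let $(Z_1,\dots,Z_t)\sim\nu_t$ and $h_0\eqdef0$. The increment $h_i-h_{i-1}$ is the entropy of $Z_i$ given $Z_1,\dots,Z_{i-1}$. It is non-increasing in $i$, because the coordinates are exchangeable. The first two increments differ by the mutual information of $Z_1$ and $Z_2$. Since
\[ \Prob[Z_1=Z_2=0]-\Prob[Z_1=0]\,\Prob[Z_2=0]=\theta(1-\theta)(1-1/q)^2\geq\varepsilon^2/4,\]
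Pinsker's inequality shows that this information is at least $2(\varepsilon^2/4)^2=g$. The increments therefore remain non-increasing when the first is lowered by $g$. Comparing their averages gives $(h_j-g)/j\geq(h_t-g)/t$, which is the claim.
\end{IEEEproof}

For $T\subseteq B$, let $N_j(T)$ be the maximum of $\abs{\{\bv\in T: A\bv=\bw\}}$ over all $A\in\F_q^{j\times t}$ of rank $j$ and all $\bw\in\F_q^{j\times n}$. Put $\delta\eqdef\varepsilon^2/4$.

\begin{lemma}
\label{lem:typical}
There are constants $c_0,c_1>0$ such that, if $t\Lambda\leq c_0n$, then some $T\subseteq B$ with $\abs T\geq(1-e^{-c_1n/t})V$ has the following two properties. For all $\bv\in T$ and all non-zero $\oa\in\F_q^t$,
\begin{equation}
\label{eq:T1}
\abs{\wt(\oa\bv)-\rho_1n}\leq\delta n.
\end{equation}
For every $m$ such that $\mu\leq nQ^2$,
\begin{equation}
\label{eq:T2}
\sum_{j=1}^{t-1}Q^{t-j}N_j(T)\,q^{-m(t-j)}\leq e^{-c_1n/t}.
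\end{equation}
\end{lemma}
\begin{IEEEproof}
We take $c_0\leq\frac12$, so that $t\leq\sqrt n$ and factors polynomial in $n$ are absorbed by $e^{-\Omega(n/t)}$. Set $x_j\eqdef gn(t-j)/(2t)$. Let $T$ consist of the $\bv\in B$ that satisfy~\eqref{eq:T1} for all $\oa\neq\ozero$, and
\begin{equation}
\label{eq:defT}
(\rho_jn-\wt(A\bv))\ln\lambda_j\leq x_j
\end{equation}
for all $1\leq j<t$ and all $A\in\F_q^{j\times t}$ of rank $j$.

To bound $\abs T$, draw $\bv$ uniformly from $B$. By~\eqref{eq:dominate} and Hoeffding's inequality, \eqref{eq:T1} fails for some $\oa$ with probability at most $2nQe^{-2\delta^2n}$, which is $e^{-\Omega(n)}$ for small $c_0$.

Now fix $j$ and $A$. Let $Y$ count the non-zero columns of $\bv$ that lie in $\ker A$. Given $\wt(\bv)$, it is binomial with parameters $\wt(\bv)$ and $\pi\eqdef(q^{t-j}-1)/(Q-1)\leq q^{-j}$. Since $\rho_jn=r(1-\pi)$,
\[ \rho_jn-\wt(A\bv)=(r-\wt(\bv))+(Y-r\pi).\]
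By Lemma~\ref{lem:ball} and $\lambda_j\leq\lambda$, we have $\Prob[(r-\wt(\bv))\ln\lambda_j>x_j/2]\leq e^{-x_j/2}$. For the second summand, let $0<\alpha\leq\frac12$ and $y\eqdef\alpha\ln\lambda_j$. Then
\[ \ln\E\left[e^{y(Y-r\pi)}\right]\leq r\pi(e^y-1-y)\leq nq^{-j}y^2e^y\leq\alpha^2n\,\frac{\ln^2(q^j/\varepsilon)}{\sqrt{\varepsilon q^j}}=O\parenv*{\frac{\alpha^2n}{j+1}}=O(\alpha^2x_j),\]
where the last step uses $(t-j)/t\geq1/(j+1)$. For a small enough constant $\alpha$, Markov's inequality gives $\Prob[(Y-r\pi)\ln\lambda_j>x_j/2]\leq e^{-\alpha x_j/4}$. Condition~\eqref{eq:defT} depends on $A$ only through its kernel. Hence it fails for some $j$ and $A$ with probability at most
\[ 2\sum_{j=1}^{t-1}Q^{t-j}e^{-\alpha x_j/4}=2\sum_{j=1}^{t-1}\parenv*{Qe^{-\alpha gn/(8t)}}^{t-j}\leq2te^{-\alpha gn/(16t)},\]
provided $c_0\leq\alpha g/16$. This proves the bound on $\abs T$.

If $\bw=A\bv$ with $\bv\in T$, then $\nu_j^n(\bw)\leq e^{-nh_j+x_j}$ by~\eqref{eq:mass} and~\eqref{eq:defT}. Each preimage of $\bw$ in $T$ contributes at least $e^{-nh_t}$ to this probability. By Lemma~\ref{lem:gap} and~\eqref{eq:dominate},
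\[ N_j(T)\leq e^{n(h_t-h_j)+x_j}\leq\parenv*{nVe^{-gn/2}}^{(t-j)/t}.\]
The $j$-th term of~\eqref{eq:T2} is therefore at most $(n^2Q^{t+2}e^{-gn/2})^{(t-j)/t}$. As $Q^{t+2}\leq e^{3c_0n}$, this is at most $e^{-gn/(4t)}$ for small $c_0$, and~\eqref{eq:T2} follows.
\end{IEEEproof}

For the rest of this section we assume $t\Lambda\leq c_0n$ and fix such a set $T$. Since $\rho_1\geq\varepsilon/2>\delta$, every matrix in $T$ has rank $t$ by~\eqref{eq:T1}. We shall use the following observation twice. If the row space of $\bv\in T$ meets a subspace $W\subseteq\F_q^n$ in dimension $j$, then for every $\bs$,
\begin{equation}
\label{eq:cond}
\Prob\left[\bv H^\top=\bs\,\middle|\,\text{the restriction of $H$ to $W$}\right]\leq q^{-m(t-j)}.
\end{equation}
Indeed, $t-j$ vectors that are linearly independent modulo $W$ still have independent uniform images.

When $Q$ is very large, the second moment is all we need.

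\begin{lemma}
\label{lem:second}
If $\mu\leq nQ^2$ and $\bs$ has rank $t$, then $H$ fails to $r$-cover $\bs$ with probability at most $4/\mu$.
\end{lemma}
\begin{IEEEproof}
Let $X$ count the $\bv\in T$ with $\bv H^\top=\bs$, so $\E[X]=\abs TQ^{-m}\geq\mu/2$. Suppose that $\bv$ and $\bv'$ are both counted, and that their row spaces meet in dimension $j\geq1$. A relation $\oa'\bv'=\oa\bv$ gives $\oa'\bs=\oa\bs$, hence $\oa'=\oa$. Thus $A\bv'=A\bv$ for some $A\in\F_q^{j\times t}$ of rank $j$. Given $\bv$, this leaves at most $Q^{t-j}N_j(T)$ choices of $\bv'$ if $j<t$, and only $\bv'=\bv$ if $j=t$. By~\eqref{eq:T2} and~\eqref{eq:cond}, $\E[X\mid\bv H^\top=\bs]\leq\E[X]+2$. Hence $\Var(X)\leq2\E[X]$, and Chebyshev's inequality gives $\Prob[X=0]\leq2/\E[X]\leq4/\mu$.
\end{IEEEproof}

\subsection{A Poisson Law}

The following sieve is modeled on the work of Schmidt~\cite{Sch58} and Rogers~\cite{Rog58} on the probability that a random lattice misses a given set. See also Klartag~\cite{Kla}.

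\begin{lemma}
\label{lem:sieve}
Let $\cX$ be a random subset of a finite set $\cG$. Suppose some subsets of $\cG$, including the empty set, are called \emph{free}, and that subsets of free sets are free. Let $p,\eta>0$, $d\in\N$, and $\xi\eqdef p\abs\cG$. Assume that for all $0\leq i\leq2d$:
\begin{enumerate}
\item
$\Prob[F\subseteq\cX]=p^i$ for every free set $F$ of size $i$;
\item
there are at least $(1-\eta)\abs\cG^i/i!$ free sets of size $i$;
\item
$\sum\Prob[F\cup\{\omega\}\subseteq\cX]\leq\eta\,\xi^i/i!$, where the sum is over all free sets $F$ of size $i$ and all $\omega\in\cG$ such that $F\cup\{\omega\}$ is not free.
\end{enumerate}
Then
\[ \abs*{\Prob[\cX=\emptyset]-e^{-\xi}}\leq\frac{2\xi^d}{d!}+2\eta e^{2\xi}.\]
\end{lemma}
\begin{IEEEproof}
Let $Y_i$ count the free $i$-subsets of $\cX$, and let $Y\eqdef\sum_{i<d}(-1)^iY_i$. The first two assumptions give $(1-\eta)\xi^i/i!\leq\E[Y_i]\leq\xi^i/i!$. By Taylor's theorem,
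\begin{equation}
\label{eq:taylor}
\abs*{\E[Y]-e^{-\xi}}\leq\xi^d/d!+\eta e^\xi.
\end{equation}
We compare $Y$ with the indicator $\ind$ of the event $\cX=\emptyset$. If all subsets of $\cX$ of size at most $d$ are free, then $Y_i=\binom{\abs\cX}{i}$ for $i\leq d$, and Bonferroni's inequalities give $\abs{\ind-Y}\leq Y_d$.

Otherwise, $\cX$ contains a non-free set $F_1$ of size at most $d$. Then $\ind=0$, and $\abs Y$ is at most the number of free sets $F_0\subseteq\cX$ of size less than $d$. To each such $F_0$, add the elements of $F_1$ one at a time until the set stops being free. This yields a pair $(F,\omega)$ as in the third assumption, with $F_0\subseteq F$, $\abs F\leq2d$, and $F\cup\{\omega\}\subseteq\cX$. A given pair arises from at most $2^{\abs F}$ sets $F_0$. Combining the two cases,
\[ \E\abs{\ind-Y}\leq\frac{\xi^d}{d!}+\sum_{i\leq2d}2^i\eta\frac{\xi^i}{i!}\leq\frac{\xi^d}{d!}+\eta e^{2\xi}.\]
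Together with~\eqref{eq:taylor}, this proves the lemma.
\end{IEEEproof}

Let $c_2>0$ be a constant, small enough for the next two proofs, and define
\[ M\eqdef\frac{c_2n}{\Lambda^3}.\]
Since $t\leq2\Lambda\leq5\Lambda^3$, we have $M\leq5c_2n/t\leq n$.

\begin{proposition}
\label{prop:poisson}
Assume $\Lambda\leq n^{1/4}$ and $\mu\leq nQ^2$. Let $T'\subseteq T$ be such that $\mu'\eqdef\abs{T'}Q^{-m}$ lies in $[\frac12,M]$. Let $\ell\in\{1,2\}$, and let $\bs_1,\dots,\bs_\ell$ be syndromes whose $\ell t$ rows are linearly independent. Then
\[ \abs*{\Prob\left[\bv H^\top\neq\bs_b\text{ for all }\bv\in T',\ b\in[\ell]\right]-e^{-\ell\mu'}}\leq e^{-4M}.\]
\end{proposition}
\begin{IEEEproof}
We apply Lemma~\ref{lem:sieve} with $\cG\eqdef T'\times[\ell]$, $\cX\eqdef\{(\bv,b)\in\cG:\bv H^\top=\bs_b\}$, $p\eqdef Q^{-m}$, and $d\eqdef\ceil{20M}$. Thus $\xi=\ell\mu'\leq2M$. Call $\{(\bv_1,b_1),\dots,(\bv_i,b_i)\}$ free if the $ti$ rows of $\bv_1,\dots,\bv_i$ are linearly independent. The first assumption of the lemma is then immediate. Since $M\geq c_2n^{1/4}$, we have $d\leq21M$, and $t\leq2\Lambda$ gives
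\begin{equation}
\label{eq:coeff}
Q^{2dt}\leq e^{168c_2n/t}.
\end{equation}
By~\eqref{eq:dominate}, the uniform distribution on $T'$ is pointwise at most $\Gamma\nu_t^n$, where $\Gamma\eqdef2n^2Q^2=e^{O(n^{1/4})}$.

For the second assumption, draw $\bv_1,\dots,\bv_i$ independently and uniformly from $T'$. Consider a relation $\sum_l\oa_l\bv_l=\ozero$ in which, say, $\oa_1\neq\ozero$. Given the other matrices, it prescribes $\oa_1\bv_1$, so its probability is at most $\Gamma(1-\rho_1)^n$. The rows are therefore dependent with probability at most $Q^{2d}\Gamma e^{-\varepsilon n/2}$.

For the third assumption, let $F=\{(\bv_1,b_1),\dots,(\bv_i,b_i)\}$ be free, let $W$ be the span of its rows, and let $\omega=(\bv,b)$ be such that $F\cup\{\omega\}$ is not free. The row space of $\bv$ meets $W$ in some dimension $j\geq1$. We split the sum according to $j$.

\textbf{Case 1:} $j<t$. There are at most $Q^{t-j}$ choices for the subspace $\{\oa:\oa\bv\in W\}$. Fix a matrix $A$ whose rows are a basis of it. There are at most $\abs W^j\leq Q^{2dt}$ choices for $A\bv$, then at most $N_j(T)$ for $\bv$, and at most two for $b$. By~\eqref{eq:T2} and~\eqref{eq:cond}, this case contributes at most $2Q^{2dt}e^{-c_1n/t}\,\xi^i/i!$.

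\textbf{Case 2:} $j=t$. Now $\bv=\sum_lA_l\bv_l$ with $A_l\in\F_q^{t\times t}$. Suppose only one coefficient $A_l$ is non-zero. Then $F\cup\{\omega\}\subseteq\cX$ would imply $\bs_b=A_l\bs_{b_l}$. This forces $b=b_l$ and $A_l$ to be the identity, so that $\omega\in F$, which is impossible. Such pairs contribute nothing.

It remains to count pairs with at least two non-zero coefficients. Fix the coefficients, in one of at most $Q^{2dt}$ ways, and say $A_1,A_2\neq0$. A vector space is not the union of two proper subspaces, so some $\oa$ has $\oa A_1\neq\ozero$ and $\oa A_2\neq\ozero$. Fix $\bv_3,\dots,\bv_i$, and draw $\bv_1,\bv_2$ independently from $\nu_t^n$. The coordinates of $\oa\sum_lA_l\bv_l$ are then independent, and each is non-zero with probability at least
\[ (1-\theta^2)(1-1/q)=\rho_1+\theta(1-\theta)(1-1/q)\geq\rho_1+2\delta.\]
By~\eqref{eq:T1} and Hoeffding's inequality, $\sum_lA_l\bv_l\in T$ with probability at most $e^{-2\delta^2n}$. If $\bv_1,\bv_2$ are instead uniform on $T'$, the bound grows by a factor of at most $\Gamma^2$. There are therefore at most $2Q^{2dt}\Gamma^2e^{-2\delta^2n}\abs\cG^i/i!$ such pairs $(F,\omega)$, and each contributes at most $p^i$.

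All the assumptions of Lemma~\ref{lem:sieve} thus hold with $\eta=Q^{2dt}e^{-cn/t}$, for a constant $c>0$ that does not depend on $c_2$. By~\eqref{eq:coeff} and $M\leq5c_2n/t$, a small enough $c_2$ gives $\eta\leq e^{-9M}$. Also, $\xi^d/d!\leq(2eM/d)^d\leq e^{-20M}$. The error is at most $2e^{-20M}+2e^{-5M}\leq e^{-4M}$.
\end{IEEEproof}

\begin{corollary}
\label{cor:uncovered}
Assume $t\Lambda\leq c_0n$, and let $\phi(n)\eqdef\max\{n^{1/4},n/\Lambda^3\}$.
\begin{enumerate}
\item
If $\Lambda\leq n^{1/4}$ and $1\leq\mu\leq M$, then $\E[(e^\mu u_r(H)-1)^2]=O(e^{-2M})$.
\item
If $\mu\geq nQ$, then $\E[u_r(H)]\leq e^{-c_3\phi(n)}$ for a constant $c_3>0$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Appending a row to $H$ cannot decrease $u_r(H)$, so in both parts we may assume $\mu\leq nQ^2$. Then $m\geq r-2-\log_Qn\geq\varepsilon n/2$ by~\eqref{eq:crude}. The moment $\E[u_r(H)^\ell]$ is the probability that $\ell$ independent uniform syndromes are all uncovered. For $\ell\leq2$, their rows are dependent with probability at most $q^{2t-m}\leq2^{-\varepsilon n/3}$.

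For the first part, apply Proposition~\ref{prop:poisson} with $T'=T$. A uniform syndrome is covered by a matrix of $B\setminus T$ with probability at most $\mu-\mu'\leq\mu e^{-c_1n/t}$. For small $c_2$, both this quantity and $2^{-\varepsilon n/3}$ are at most $e^{-4M}$. Hence $\E[u_r(H)^\ell]=e^{-\ell\mu}+O(e^{-4M})$ for $\ell=1,2$, and the claim follows by expanding the square.

For the second part, if $\Lambda>n^{1/4}$, then by Lemma~\ref{lem:second} a syndrome of rank $t$ is uncovered with probability at most $4/Q\leq4e^{-\phi(n)}$. If $\Lambda\leq n^{1/4}$, choose $T'\subseteq T$ of size $\floor MQ^m$, which is possible as $\abs TQ^{-m}\geq\mu/2\geq M$. Proposition~\ref{prop:poisson} bounds the same probability by $e^{-\floor M}+e^{-4M}$, and here $M=c_2\phi(n)$.
\end{IEEEproof}

\section{Bounds}
\label{sec:bounds}

We now pass from covering most syndromes to covering all of them. For comparison, we first state the earlier bounds. Our proofs do not use them.

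\begin{theorem}[\cite{CF85,LSW26}]
\label{th:known}
For every prime power $q$,
\[ k_1(n,r,q)\leq n-\log_qV+2\log_2n-\log_qn+O(1),\]
where $V$ is taken with $t=1$. For fixed $q$, fixed $t\geq2$, and fixed rational $0<\rho<1-1/Q$,
\[ k_t(n,\rho n,q)\leq n(1-H_Q(\rho))+O_{q,t,\rho}(\log n).\]
\end{theorem}

We give two upper bounds, one for small $t$ and one for large $t$, and combine them with a converse in Theorem~\ref{th:main}.

\subsection{An Upper Bound for Small $t$}

The usual way to complete an almost-covering is to square the uncovered fraction repeatedly~\cite{CF85,CHLL97,EFS21,LSW26}, which takes on the order of $\log n$ rounds. We start from the much smaller fraction given by Corollary~\ref{cor:uncovered}, and raise it to a power of order $\Lambda$ in each round. Four rounds then suffice.

\begin{proposition}
\label{prop:small}
There is a constant $K_1$ such that, if $t\Lambda\leq n/K_1$ and
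\[ m\leq\log_QV-\log_Qn-K_1t,\]
then a uniformly random $H\in\F_q^{m\times n}$ satisfies $\Prob[u_r(H)>0]\leq e^{-\Omega(n^{1/4})}$.
\end{proposition}
\begin{IEEEproof}
Let $c_0$ and $c_3$ be the constants of Corollary~\ref{cor:uncovered} for $\varepsilon/2$, and set
\[ D\eqdef\ceil*{(8/c_3)^{1/4}\Lambda},\qquad n'\eqdef n-8Dt,\qquad r'\eqdef r-4t.\]
For large $K_1$ we have $8Dt\leq\varepsilon n/2$ and $t\Lambda\leq c_0n'$. By Lemma~\ref{lem:ball}, the pair $(n',r')$ is $\frac\varepsilon2$-admissible, and $V_{r',n'}\geq e^{-O(Dt)}Q^{-4t}V=Q^{-O(t)}V$. Hence $V_{r',n'}Q^{-m}\geq nQ$ for large $K_1$.

For $0\leq i\leq4$, let $H^{(i)}$ consist of the first $n'+2Dti$ columns of $H$, and put $p_i\eqdef u_{r'+it}(H^{(i)})$. Since $\phi(n')\geq\phi(n)/2$, Corollary~\ref{cor:uncovered} and Markov's inequality show that $p_0\leq e^{-c_3\phi(n)/4}$, except with probability at most $e^{-c_3\phi(n)/4}$.

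Split the columns added in passing from $H^{(i)}$ to $H^{(i+1)}$ into $m\times t$ blocks $G_1,\dots,G_{2D}$. If $H^{(i)}$ covers some $\bs-G_l^\top$ with $r'+it$ columns, then $H^{(i+1)}$ covers $\bs$ with $t$ more. For fixed $\bs$, these $2D$ syndromes are independent and uniform, so
\[ \E\left[p_{i+1}\,\middle|\,H^{(i)}\right]\leq p_i^{2D}.\]
By Markov's inequality, $p_{i+1}\leq p_i^D$, except with conditional probability at most $p_i^D$. Altogether, with probability at least $1-5e^{-c_3\phi(n)/4}$,
\[ u_r(H)=p_4\leq\exp\parenv*{-c_3\phi(n)D^4/4}\leq Q^{-2n}.\]
Since $u_r(H)$ is an integer multiple of $Q^{-m}$, and $m\leq n$, it must be zero.
\end{IEEEproof}

\subsection{An Upper Bound for Large $t$}

By~\eqref{eq:crude}, a code with $R_t(C)\leq r$ has $m-r\leq\sigma$. A loss of order $t$ therefore leaves nothing once $t\geq\sigma$, which for fixed $q$ happens near $t=\sqrt n$. We need a different argument, and we first describe it informally.

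Let $S$ be the row space of a syndrome. We start with a large family of column sets $I$, each of size slightly below $r-t$. For such a set, it is enough to find $t$ further independent columns inside $S+\spn{H_I}$. We reveal fresh columns one at a time, and keep the sets for which the new column lands in the right place. This retains the expected share of the family, unless many of the subspaces involved lie in one hyperplane. In that case we keep only those sets, and spend one column to leave the hyperplane. This cannot happen often, because a subspace of large codimension contains few columns. The dichotomy between a well-spread family and a large subfamily with a common element is borrowed from proofs of the sunflower lemma, e.g.,~\cite{ALWZ21}.

The well-spread case is a standard variance computation.

\begin{lemma}
\label{lem:sample}
Let $(W_I)_{I\in\cI}$ be a non-empty finite family of subspaces of codimension $f$ in $\F_q^m$, and let $A_I$ be a coset of $W_I$. Assume each non-zero vector lies in $W_I^\perp$ for at most $\beta\abs\cI$ indices $I$. Then, with probability at least $1-4\beta q^f$, a uniform $\oh\in\F_q^m$ lies in $A_I$ for at least $\frac12q^{-f}\abs\cI$ indices $I$.
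\end{lemma}
\begin{IEEEproof}
Let $Z$ be the fraction of indices with $\oh\in A_I$, and $p(\oy)$ the fraction with $\oy\in W_I^\perp$. We have $\E[Z]=q^{-f}$ and $\Prob[\oh\in A_I\cap A_{I'}]\leq q^{-2f}\abs{W_I^\perp\cap W_{I'}^\perp}$. Averaging over $I$ and $I'$, and using $\sum_{\oy}p(\oy)=q^f$,
\[ \E[Z^2]\leq q^{-2f}\sum_{\oy}p(\oy)^2\leq q^{-2f}(1+\beta q^f).\]
Chebyshev's inequality finishes the proof.
\end{IEEEproof}

Call a set $I$ of column indices of a matrix $H'$ \emph{$(j,z)$-good} if its columns are linearly independent, and every subspace of codimension $j$ that contains them contains fewer than $z$ of the other columns of $H'$. Columns are counted with multiplicity.

\begin{lemma}
\label{lem:exchange}
Let $j,z\geq1$ and $L\geq t$ be integers, and assume $s\eqdef m-r\geq0$ and $r'\eqdef r-t-j+1\geq0$. Let $0<\gamma<1$ and $\beta\eqdef\gamma q^{-(s+j)}/4$. Suppose $H'\in\F_q^{m\times(n-L)}$ has rank $m$, and that its number $N$ of $(j,z)$-good sets of size $r'$ satisfies
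\begin{equation}
\label{eq:many}
N\parenv*{\tfrac12q^{-(s+j)}}^{t-1}\beta^j>\binom{r'+z}{z}.
\end{equation}
Let $H$ be obtained by appending $L$ independent uniform columns to $H'$. Then $\Prob[u_r(H)>0]\leq Q^m2^L\gamma^{L-t}$.
\end{lemma}
\begin{IEEEproof}
Fix a syndrome, and let $S\subseteq\F_q^m$ be its row space. We maintain a family $\cI$ of good sets, counters $a$ and $b$, and a set $P$ of $a+b$ column indices, such that
\begin{equation}
\label{eq:invsize}
\abs\cI\geq N\parenv*{\tfrac12q^{-(s+j)}}^a\beta^b,
\end{equation}
and, for all $I\in\cI$,
\begin{equation}
\label{eq:invdim}
\dim\spn{H_{I\cup P}}=r'+a+b,\qquad\dim\parenv*{S+\spn{H_{I\cup P}}}\leq r'+t+b.
\end{equation}
Initially $\cI$ contains all $N$ good sets, $a=b=0$, and $P=\emptyset$. By~\eqref{eq:invsize}, $\cI$ is never empty.

While $a<t$ and $b<j$, we perform the following round. For each $I\in\cI$, choose a subspace $U_I\supseteq S+\spn{H_{I\cup P}}$ of dimension exactly $r'+t+b$, and a hyperplane $W_I$ of $U_I$ containing $\spn{H_{I\cup P}}$. These exist by~\eqref{eq:invdim}, since $a<t$ and $r'+t+b\leq r\leq m$. The codimension of $W_I$ in $\F_q^m$ is $s+j-b$.

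\textbf{Case 1:} Some $\oy\neq\ozero$ lies in $W_I^\perp$ for more than $\beta\abs\cI$ sets $I$. Keep only these sets. Since $H'$ has rank $m$, it has a column $\og$ with $\oy\cdot\og\neq0$. Add its index to $P$ and increase $b$ by one. We have $\og\notin W_I$ for every remaining $I$, so~\eqref{eq:invsize} and~\eqref{eq:invdim} are preserved.

\textbf{Case 2:} There is no such $\oy$. For each $I$, choose a coset $A_I\subseteq U_I\setminus W_I$ of $W_I$. Reveal the next appended column $\oh$, or stop if none is left. If $\oh\in A_I$ for at least $\frac12q^{-(s+j)}\abs\cI$ sets $I$, keep only these sets, add the index of $\oh$ to $P$, and increase $a$ by one. Since $\oh\in U_I\setminus W_I$, \eqref{eq:invsize} and~\eqref{eq:invdim} are again preserved. Otherwise, discard $\oh$. By Lemma~\ref{lem:sample}, given the past, $\oh$ is discarded with probability at most $\gamma$.

We claim that $b$ never reaches $j$. Suppose it does, and let $\oy_l$ and $\og_l$ be the vectors used in the $l$-th occurrence of Case~1. We have $\oy_l\cdot\og_l\neq0$, whereas $\oy_{l'}\cdot\og_l=0$ for $l'>l$, because by then the index of $\og_l$ is in $P$. Hence $\oy_1,\dots,\oy_j$ are linearly independent. Their orthogonal complement has codimension $j$, and contains the columns of every remaining $I$. Since any one such $I$ is good, it contains fewer than $r'+z$ columns of $H'$ in total. Thus $\abs\cI\leq\binom{r'+z}{r'}$. As $a\leq t-1$, this contradicts~\eqref{eq:many} and~\eqref{eq:invsize}.

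If the process reaches $a=t$, then~\eqref{eq:invdim} gives $S\subseteq\spn{H_{I\cup P}}$ for any $I\in\cI$, and $\abs{I\cup P}\leq r'+t+j-1=r$. The syndrome is then $r$-covered. The only other outcome is that all $L$ columns are revealed and more than $L-t$ are discarded, which has probability at most $2^L\gamma^{L-t}$. A union bound over the $Q^m$ syndromes completes the proof.
\end{IEEEproof}

\begin{proposition}
\label{prop:large}
There is a constant $K_2$ such that, if $\sigma\geq K_2$, $t\geq\sqrt{\sigma\ln\sigma}$, and
\[ r\leq m\leq r+\log_Q\binom nr-K_2\sqrt{\sigma\ln\sigma},\]
then a uniformly random $H\in\F_q^{m\times n}$ satisfies $\Prob[u_r(H)>0]\leq e^{-\Omega(n^{1/3})}$.
\end{proposition}
\begin{IEEEproof}
We apply Lemma~\ref{lem:exchange}, in its notation, to the first $n-L$ columns $H'$ of $H$, with
\[ L\eqdef\ceil*{\Lambda\sqrt{\sigma\ln\sigma}},\qquad j\eqdef\ceil{2\log_q\sigma},\qquad z\eqdef\ceil*{\frac{12L}{\ln\sigma}},\qquad\gamma\eqdef e^{-8n\Lambda/L}.\]
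Since $n=\sigma\Lambda$, $\sqrt{\sigma\ln\sigma}\leq t\leq2\Lambda$, and $\sigma$ is large,
\begin{equation}
\label{eq:params}
\sigma\ln\sigma\leq2L,\qquad\Lambda\ln\sigma\leq L,\qquad n\Lambda\ln\sigma\leq L^2,\qquad2t\leq L\leq\frac{\varepsilon n}4,\qquad\frac{e^2n}{z}\leq\sigma\leq q^{j/2}.
\end{equation}
Moreover, $s\leq\sigma$ and $j\leq4\ln\sigma\leq\sigma$, so
\[ t\leq m-r'=s+t+j-1\leq2\sigma+2\Lambda\leq\frac z2\leq L.\]
In particular, $r'\geq r-L>0$ and $n-L-m\geq\varepsilon n/2$. Hence $H'$ has rank $m$, except with probability at most $2^{-\varepsilon n/2}$.

Next we count good sets. Fix $I\subseteq[n-L]$ of size $r'$. Its columns are dependent with probability at most $q^{r'-m}\leq1/Q$. If they are independent, they lie in at most $q^{j(m-r')}\leq q^{jz/2}$ subspaces of codimension $j$. The probability that one of these contains $z$ other columns is at most
\[ q^{jz/2}\binom nzq^{-jz}\leq\parenv*{\frac{en}{zq^{j/2}}}^z\leq e^{-z}\leq\frac1Q.\]
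By Markov's inequality, with probability at least $1-4/Q$, at least half of all the sets $I$ are good. In that case, Lemma~\ref{lem:ball} gives
\[ \ln N\geq\ln\binom nr-O(L)\geq s\Lambda+\tfrac12K_2L-O(L).\]

Condition~\eqref{eq:many} asks that $\ln N$ exceed
\[ s\Lambda+j\Lambda+(s+j)(j-1)\ln q+(t-1)\ln2+j\ln\frac4\gamma+\ln\binom{r'+z}{z}.\]
By~\eqref{eq:params}, every term after the first is $O(L)$. Indeed, $j\Lambda\leq4\Lambda\ln\sigma$, $(s+j)(j-1)\ln q\leq4\sigma\ln\sigma$, $j\ln(1/\gamma)\leq32n\Lambda\ln\sigma/L$, and $\binom{r'+z}{z}\leq(2en/z)^z\leq\sigma^z$. The implied constants do not depend on $K_2$, so~\eqref{eq:many} holds when $K_2$ is large.

Finally, $L\geq2t$ gives $Q^m2^L\gamma^{L-t}\leq Q^{2n}e^{-4n\Lambda}=Q^{-2n}$. The total failure probability is at most $2^{-\varepsilon n/2}+4/Q+Q^{-2n}$. This is $e^{-\Omega(n^{1/3})}$, since $4\Lambda^2\geq\sigma$ implies $\Lambda^3\geq n/4$.
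\end{IEEEproof}

\subsection{The Threshold Dimension}

The two propositions together handle all $q$ and $t$, and the Poisson law supplies a converse.

\begin{theorem}
\label{th:main}
For every $\varepsilon>0$ there is a constant $K$ with the following property. Let $q$ be any prime power, let $t\geq1$, $n\geq K$, and $r$ be integers with $\varepsilon\leq r/n\leq1-q^{-t}-\varepsilon$, and let $Q=q^t$ and $\sigma=n/\ln Q$. Define
\[ k^*\eqdef n-\log_QV_{r,n}+\log_Qn,\qquad\Delta\eqdef\min\left\{t,\,1+\sqrt{\sigma\ln(1+\sigma)}\right\}.\]
Let $C$ be a random $[n,k]$ code over $\F_q$.
\begin{enumerate}
\item
If $k\geq k^*+K\Delta$, then $\Prob[R_t(C)\leq r]\geq1-e^{-n^{1/5}}$.
\item
If $k\leq k^*-K$, then $\Prob[R_t(C)\leq r]\leq e^{-n^{1/5}}$.
\end{enumerate}
In particular,
\[ n-\log_QV_{r,n}\leq k_t(n,r,q)\leq n-\log_QV_{r,n}+\log_Qn+K\Delta+1.\]
\end{theorem}
\begin{IEEEproof}
Put $m\eqdef n-k$ and take $K\geq\max\{1,K_1,K_2\}$. As noted in Section~\ref{sec:prelim}, it suffices to obtain failure probability $e^{-\Omega(n^{1/4})}$ for a uniformly random $H\in\F_q^{m\times n}$.

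In the first part, $m\leq\log_QV-\log_Qn-K\Delta$. If $m\leq r$, every code has $R_t(C)\leq r$. Assume therefore that $m>r$. Then~\eqref{eq:crude} gives $\sigma\geq K\Delta\geq K$. If $\Delta=t$, this says $t\Lambda\leq n/K$, and Proposition~\ref{prop:small} applies. Otherwise $t\geq\Delta\geq\sqrt{\sigma\ln\sigma}$, and by~\eqref{eq:crude}, Proposition~\ref{prop:large} applies.

In the second part, $\mu=VQ^{-m}\leq nQ^{-K}$. If $\mu<1$, the ball-covering bound shows that no code has $R_t(C)\leq r$. Otherwise $Q\leq n$, so $\Lambda\leq n^{1/4}$ and $t\Lambda\leq c_0n$. Since $\Lambda\geq\ln2$, a large $K$ also gives $\mu\leq ne^{-K\Lambda}\leq c_2n/\Lambda^3=M$. By the first part of Corollary~\ref{cor:uncovered},
\[ \Prob[u_r(H)=0]\leq\E\left[(e^\mu u_r(H)-1)^2\right]=O(e^{-2M}),\]
and $M\geq c_2n^{1/4}$.

The lower bound on $k_t(n,r,q)$ is the ball-covering bound. The upper bound follows from the first part with $k=\ceil{k^*+K\Delta}$, and is trivial if this number exceeds $n$.
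\end{IEEEproof}

By~\eqref{eq:volume}, $k^*=n(1-H_Q(\rho))+\frac32\log_Qn+O(1)$. Theorem~\ref{th:main} therefore gives
\[ k_t(n,r,q)\leq n(1-H_Q(\rho))+\frac{3}{2t}\log_qn+O(t),\]
uniformly in $q$ and $t$. This replaces the term $O_{q,t,\rho}(\log n)$ of Theorem~\ref{th:known}, and for fixed $q$ and $t$, no coefficient smaller than $\frac3{2t}$ is valid for almost all codes. For $t=1$, the excess over the ball-covering bound is at most $\log_qn+O(1)$. This equals the excess in Theorem~\ref{th:known} for $q=2$, and is smaller for every fixed $q\geq3$. Finally, $t\sigma\leq2n$ implies $\Delta=O((n\log n)^{1/3})$, so the ball-covering bound is within this amount of $k_t(n,r,q)$ for all $q$ and $t$.

\section{The Hierarchy of a Random Code}
\label{sec:hier}

We now fix the dimension and solve for the radius. The first corollary describes the beginning of the hierarchy.

\begin{corollary}
\label{cor:fixed}
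Fix $q$, $t$, and $0<\kappa<1$, and let $C$ be a random $[n,k]$ code over $\F_q$ with $k/n\to\kappa$. Let $\rho_0\in(0,1-1/Q)$ solve $H_Q(\rho_0)=1-k/n$. With probability tending to $1$,
\[ R_t(C)=\rho_0n+\frac{3\ln n}{2\ln\parenv*{(Q-1)(1-\rho_0)/\rho_0}}+O(1),\]
where the implied constant depends only on $q$, $t$, and $\kappa$.
\end{corollary}
\begin{IEEEproof}
Consider integers $r=\rho_0n+y$ with $\abs y\leq\sqrt n$. They are $\varepsilon$-admissible for a fixed $\varepsilon>0$. By~\eqref{eq:volume} and Taylor's theorem,
\[ k^*=k-yH_Q'(\rho_0)+\tfrac32\log_Qn+O(1),\]
where $H_Q'(\rho_0)=\log_Q((Q-1)(1-\rho_0)/\rho_0)$ tends to a positive limit. If $y$ exceeds $\frac32\log_Qn/H_Q'(\rho_0)$ by a large constant, the first part of Theorem~\ref{th:main} applies. If it falls short by a large constant, the second part applies.
\end{IEEEproof}

As $q^t$ grows, $R_t(C)$ approaches its maximal value $n-k$, and the quantity of interest is the difference between the two.

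\begin{corollary}
\label{cor:growing}
Let $q$ and $t$ depend on $n$, with $q^t\to\infty$ and $t\log q=o(n)$. Let $C$ be a random $[n,k]$ code over $\F_q$ with $k/n\to\kappa\in(0,1)$. With probability tending to $1$,
\[ R_t(C)=n-k-(1+o(1))\frac{nH_2(\kappa)}{t\log_2q}.\]
The corresponding lower bound on $R_t(C)$ holds for every $[n,k]$ code.
\end{corollary}
\begin{IEEEproof}
Let $s_0\eqdef nH_2(\kappa)/(t\log_2q)$. This is a fixed multiple of $\sigma$, and we have $\sigma\to\infty$ and $\sigma=o(n)$. Fix $\zeta>0$ and put $r\eqdef n-k-\floor{\zeta s_0}$. Then $r/n\to1-\kappa$, so $(n,r)$ is eventually $\varepsilon$-admissible for a fixed $\varepsilon>0$. By~\eqref{eq:volume} and $Q\to\infty$,
\[ \log_QV=r+\log_Q\binom nr+o(\sigma)=n-k+(1-\zeta+o(1))s_0.\]
If $\zeta>1$, the ball-covering bound gives $R_t(C)>r$ for every code. If $\zeta<1$, then $k\geq k^*+K\Delta$ for large $n$, because $\log_Qn+K\Delta=o(\sigma)$. Theorem~\ref{th:main} then gives $R_t(C)\leq r$ with probability tending to $1$.
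\end{IEEEproof}

In the remaining range, $t\log q=\Omega(n)$, the ball-covering bound and~\eqref{eq:crude} already give $R_t(C)=n-k-O(1)$ for every code.

\section{Conclusion}
\label{sec:conc}

We showed that almost all linear codes come close to the ball-covering bound for every order $t$ and over every finite field. For bounded $t$, we located the dimension at which they start to cover up to an additive constant.

To return to the database application, consider binary queries and a server that doubles its storage, so $n=2m$. Let the batch size satisfy $t\to\infty$ and $t=o(m)$. By Corollary~\ref{cor:growing}, if the stored combinations are chosen at random, then with high probability every batch can be answered with $m-(2+o(1))m/t$ reads. No choice of combinations improves the constant $2$.

Several questions remain open. The converse in Theorem~\ref{th:main} concerns almost all codes, and we do not know whether the best codes also need the term $\log_Qn$. We do not know whether $\Delta$ can be replaced by a constant when $t$ grows. For fixed $q$ and $t$, random codes start to cover at density $\Theta(n)$. Independent coverage would suggest the value $(1+o(1))(n-k)\ln Q$, but our Poisson law does not reach that density. Finally, our proofs do not give an efficient way to find the columns that answer a given batch.

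\end{document}
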